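\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\divg}{div}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\og}{\overline{g}}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{conv}{Convention}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Static potentials on asymptotically flat manifolds]{The sharp number of static potentials on asymptotically flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

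\begin{abstract}
Miao and Tam showed that a nonflat asymptotically flat three-manifold has at most one static potential up to scale. We show that this fails in every dimension $n\geq4$, and we determine what replaces it: the static potentials of a nonflat $n$-manifold with an asymptotically flat end form a space of dimension at most $n-2$, and every dimension from $1$ to $n-2$ occurs. The bound needs neither completeness nor any particular rate of decay, and it improves to one as soon as some potential is bounded on the end. The examples are hyperplane sections of Ricci flat ends with prescribed symmetry.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Static metrics arise both as the time slices of static spacetimes and as the metrics at which the scalar curvature map fails to be a submersion~\cite{Corvino,FischerMarsden}. They are the Riemannian metrics $g$ on a manifold $M^n$ for which there is a nonzero function $f$, called a static potential, such that
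\begin{equation}
\label{eqn:static}
\nabla^2f-(\Delta f)\,g-f\Ric=0 .
\end{equation}
For fixed $g$ this is a linear overdetermined system, and its solutions form a vector space $\mS(g)$ of dimension at most $n+1$. On Euclidean space, $\mS(g)$ is the space of affine functions. On a Schwarzschild manifold of nonzero mass, it is spanned by the lapse.

It is natural to ask whether the metric determines the potential, and, if it does not, how large $\mS(g)$ can be. Locally this is governed by the curvature. Bartnik and Tod~\cite{BartnikTod} showed in dimension three, and Case~\cite{Case} showed in all dimensions, that $\nabla\log f$ can be computed algebraically from the curvature and its first derivative, provided a certain curvature map on tangent vectors is injective. The degenerate metrics which carry several potentials were classified in dimension three by Tod~\cite{Tod} (see also~\cite{Medvedev}), and He, Petersen and Wylie~\cite{HPWrigidity} showed in all dimensions that such metrics have a warped product structure.

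For asymptotically flat manifolds these results do not directly answer the question. The curvature tends to zero and the limiting metric has $n+1$ potentials, so no genericity is available at infinity. In dimension three, Miao and Tam~\cite{MiaoTam} nevertheless proved that the potential is unique up to scale unless the metric is flat. Their theorem allows a boundary and does not assume that the potential is bounded. Its proof uses that the Ricci tensor of a three-manifold determines the full curvature. Huang, Martin and Miao~\cite{HMM} later studied the asymptotics and the zero sets of static potentials in higher dimensions, but, as far as we know, it has remained undecided whether uniqueness holds when $n\geq4$.

The purpose of this article is to decide this. We show that if $g$ has an asymptotically flat end and is not flat, then
\[ \dim\mS(g)\leq n-2 \]
(Theorem~\ref{thm:bound}), and that for each $1\leq d\leq n-2$ there are nonflat asymptotically flat metrics with $\dim\mS(g)=d$ (Theorem~\ref{thm:sharp}). Thus the theorem of Miao and Tam is the case $n=3$ of a sharp bound, and it is false in every higher dimension. Uniqueness does persist in all dimensions when one potential is bounded on the end (Proposition~\ref{prop:bounded}).

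The upper bound comes from the integrability condition for~\eqref{eqn:static}. Given $n-1$ potentials, this condition expresses the whole curvature tensor in terms of a single function. The Bianchi identity then forces that function either to vanish or to blow up on the common zero set of the potentials, and asymptotic flatness guarantees that this set is nonempty. For the examples, we construct Ricci flat metrics outside a ball in $\bR^{n+1}$ which are invariant under $O(d+1)\times O(n-d)$. The rotations which tilt a totally geodesic hyperplane induce static potentials on it.

This article is organized as follows. In Section~\ref{sec:bg}, we collect the facts we need about static potentials and their asymptotics. In Section~\ref{sec:pairs}, we study the Killing fields determined by pairs of potentials. In Section~\ref{sec:bound}, we prove the upper bound, and in Section~\ref{sec:sharp}, we show that it is sharp.

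\section{Background}
\label{sec:bg}

\begin{conv}
Manifolds are smooth, connected, and of dimension $n\geq3$. They need not be complete, and a manifold with boundary is replaced by its interior. Our curvature convention is
\[ \nabla_i\nabla_j\omega_k-\nabla_j\nabla_i\omega_k=R_{ijkl}\omega^l , \]
so that $R_{ijij}$ is a sectional curvature in an orthonormal frame.
\end{conv}

\subsection{Static potentials}

We use the following notion of an end.

\begin{defn}
An \emph{asymptotically flat end} of $(M^n,g)$ of order $q>0$ is an open subset of $M$ with a diffeomorphism onto the exterior of a closed ball in $\bR^n$, in whose coordinates
\[ |g_{ij}-\delta_{ij}|+r|\partial g_{ij}|+r^2|\partial^2g_{ij}|=O(r^{-q}) \]
as $r=|x|\to\infty$.
\end{defn}

If $\mS(g)\neq0$, then the scalar curvature of $g$ is constant~\cite{Corvino,FischerMarsden}. In the presence of an asymptotically flat end this constant is zero, and tracing~\eqref{eqn:static} shows that $\mS(g)$ is the space of solutions of
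\begin{equation}
\label{eqn:vacuum}
\nabla^2f=f\Ric .
\end{equation}
Along any curve, \eqref{eqn:vacuum} is a linear ordinary differential equation for $(f,df)$. Hence a potential is determined by its one-jet at a single point.

We will also use that $g$ is real analytic in harmonic coordinates near any point at which some potential is nonzero (see~\cite{MzH} or~\cite[Proposition~2.4]{HPWclass}). This has the following consequence.

\begin{lem}
\label{lem:continuation}
Suppose that $(M^n,g)$ is scalar flat and that $f,h\in\mS(g)$ are linearly independent. Then the complement of $Z=\{f=h=0\}$ is connected and dense. Moreover, if $\Rm$ vanishes on a nonempty open set, then $g$ is flat.
\end{lem}

\begin{proof}
At a point of $Z$ the differentials $df$ and $dh$ are independent, since otherwise a nontrivial combination of $f$ and $h$ would have vanishing one-jet. Thus $Z$ is empty or a closed submanifold of codimension two, which gives the first claim. The metric is analytic near each point of $M\setminus Z$, so the interior of $\{\Rm=0\}$ meets $M\setminus Z$ in a relatively open and closed set. This gives the second claim.
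\end{proof}

\subsection{Asymptotics}

The behavior of potentials at infinity is well understood (cf.\ \cite{BeigChrusciel,HMM,MiaoTam}). We include the short proof of what we need, since we allow any positive order of decay.

\begin{lem}
\label{lem:asymptotics}
Fix an asymptotically flat end of $(M^n,g)$ and let $f\in\mS(g)$.
\begin{enumerate}
\item The limit $\ell(f)=\lim_{r\to\infty}\partial f\in\bR^n$ exists, and $f=\ell(f)\cdot x+o(r)$.
\item If $\ell(f)=0$, then $\partial f=o(r^{-1})$ and $f$ has a finite limit at infinity. This limit is zero only if $f\equiv0$.
\end{enumerate}
\end{lem}

\begin{proof}
Decreasing $q$, we may assume that $q\in(0,1)$ is irrational. By~\eqref{eqn:vacuum}, for $r\geq r_0$ we have
\begin{equation}
\label{eqn:hessian_bound}
|\partial^2f|\leq C\left(r^{-1-q}|\partial f|+r^{-2-q}|f|\right).
\end{equation}
Let $\mu(r)$ be the maximum of $|\partial f|$ on $\{r_0\leq|x|\leq r\}$. Then $|f|\leq C+r\mu(r)$ on that set, and integrating~\eqref{eqn:hessian_bound} along rays gives
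\[ \mu(r)\leq C+C\int_{r_0}^rs^{-1-q}\mu(s)\,ds . \]
By Gronwall's inequality, $\mu$ is bounded, and so $\partial^2f=O(r^{-1-q})$. Therefore $\partial f$ converges along each ray with error $O(r^{-q})$, and its oscillation on the sphere of radius $r$ is $O(r^{-q})$. This proves (1).

Suppose that $\ell(f)=0$, so that $\partial f=O(r^{-q})$. If
\begin{equation}
\label{eqn:bootstrap}
\partial f=O(r^{-\gamma})\quad\text{and}\quad f=O(r^{1-\gamma})
\end{equation}
for some $\gamma>0$, then integrating~\eqref{eqn:hessian_bound} from infinity gives $\partial f=O(r^{-\gamma-q})$. When $\gamma<1$, the first estimate in~\eqref{eqn:bootstrap} implies the second. After finitely many steps we thus have $\partial f=O(r^{-\gamma})$ with $\gamma>1$, and hence $f=c+O(r^{1-\gamma})$ for a constant $c$.

If $c=0$, then the first estimate in~\eqref{eqn:bootstrap} implies the second for $\gamma>1$ as well. It follows that $E=r^{-2}f^2+|\partial f|^2$ decays faster than any power of $r$. On the other hand, \eqref{eqn:hessian_bound} gives $\partial_rE\geq-CE/r$, so $r^CE$ is nondecreasing along rays. Thus $E=0$ for large $r$, and $f\equiv0$.
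\end{proof}

\section{Pairs of Potentials}
\label{sec:pairs}

Any two static potentials determine a Killing field (cf.\ \cite{HPWrigidity,Tod}), and the curvature in the direction of that field is determined by the Ricci tensor.

\begin{lem}
\label{lem:killing}
Suppose that $f$ and $h$ solve~\eqref{eqn:vacuum}. Then $K=f\nabla h-h\nabla f$ is a Killing field, and
\begin{equation}
\label{eqn:kernel}
R_{ijkl}K^l=\Ric_{jk}K_i-\Ric_{ik}K_j .
\end{equation}
\end{lem}

\begin{proof}
By~\eqref{eqn:vacuum}, $\nabla_jK_k=f_jh_k-h_jf_k$, which is skew. Differentiating again gives
\[ \nabla_i\nabla_jK_k=\Ric_{ij}K_k-\Ric_{ik}K_j , \]
and skewing in $i$ and $j$ yields~\eqref{eqn:kernel}.
\end{proof}

\begin{remark}
Equation~\eqref{eqn:kernel} is also what one gets by subtracting the integrability conditions for $f$ and $h$ which are used in~\cite{BartnikTod,Case} to solve for $\nabla\log f$. In those articles the resulting curvature map is assumed injective. Here we instead use that a large kernel leaves very little freedom in the curvature.
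\end{remark}

Our first application concerns bounded potentials.

\begin{prop}
\label{prop:bounded}
Let $(M^n,g)$ be a nonflat manifold with an asymptotically flat end. If there is a nonzero $f\in\mS(g)$ with $\ell(f)=0$, then $\dim\mS(g)=1$. In particular, this holds if some nonzero potential is bounded on the end.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:asymptotics}, we may scale $f$ so that $f\to1$ at infinity. Suppose that $h\in\mS(g)$ is independent of $f$. Then $\ell(h)\neq0$, since otherwise $h-cf$ would tend to zero for some constant $c$, and so would vanish identically. As $h=O(r)$ and $\partial f=o(r^{-1})$, the Killing field $K=f\nabla h-h\nabla f$ converges at infinity to the constant vector $\ell(h)$.

For $a$ large, the half-space $\{\ell(h)\cdot x>a\}$ lies in the end, and on it $K$ is bounded and $K(\ell(h)\cdot x)\geq\frac12|\ell(h)|^2$. Each integral curve of $K$ starting in this half-space therefore exists for all positive time and tends to infinity. The function $|\Rm|$ is constant along these curves and tends to zero at infinity, so $\Rm=0$ on the half-space. By Lemma~\ref{lem:continuation}, $g$ is flat, a contradiction.
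\end{proof}

In the remaining case the map $\ell$ is injective, and the Killing fields act on the potentials as rotations.

\begin{lem}
\label{lem:rotations}
Let $(M^n,g)$ have an asymptotically flat end, and suppose that $\ell\colon\mS(g)\to\bR^n$ is injective. Let $f_1,\dotsc,f_k\in\mS(g)$, $k\geq2$, be such that the vectors $\ell(f_a)$ are orthonormal. Set
\[ F=(f_1,\dotsc,f_k),\qquad u=|F|,\qquad K_{ab}=f_a\nabla f_b-f_b\nabla f_a . \]
Then
\begin{equation}
\label{eqn:rotation}
K_{ab}f_c=\delta_{bc}f_a-\delta_{ac}f_b ,
\end{equation}
and in particular $K_{ab}(u^2)=0$. On $\{u>0\}$, the fields $K_{ab}$ span a distribution $\mK$ of rank $k-1$. The orthogonal projection $\Pi$ onto $\mK$ satisfies
\begin{equation}
\label{eqn:projection}
u^2\Pi=\sum_{a<b}K_{ab}\otimes K_{ab},\qquad \divg(u^2\Pi)=-(k-1)\,u\,du .
\end{equation}
\end{lem}

\begin{proof}
Taking the Lie derivative of~\eqref{eqn:vacuum} shows that Killing fields map $\mS(g)$ to itself. Thus
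\[ K_{ab}f_c=f_a\lp\nabla f_b,\nabla f_c\rp-f_b\lp\nabla f_a,\nabla f_c\rp \]
belongs to $\mS(g)$. By Lemma~\ref{lem:asymptotics}, it differs from $\delta_{bc}f_a-\delta_{ac}f_b$ by $o(r)$. The difference therefore lies in the kernel of $\ell$, which proves~\eqref{eqn:rotation}.

Fix a point at which $u>0$. For $v\in\bR^k$ orthogonal to $F$, set
\[ K_v=\sum_bv_b\nabla f_b=u^{-2}\sum_{a,b}f_av_bK_{ab} . \]
By~\eqref{eqn:rotation}, $dF(K_v)=v$, and hence $|K_v|^2=v\cdot dF(K_v)=|v|^2$. Moreover, $K_{ab}=K_v$ for $v=f_ae_b-f_be_a$. Thus $v\mapsto K_v$ is an isometry from $F^\perp$ onto $\mK$. Since
\[ \sum_{a<b}(f_ae_b-f_be_a)\otimes(f_ae_b-f_be_a) \]
is $u^2$ times the projection of $\bR^k$ onto $F^\perp$, the first identity in~\eqref{eqn:projection} follows. Finally, a Killing field satisfies $\divg(K\otimes K)=-\frac12d|K|^2$, and the trace of the first identity is $\sum_{a<b}|K_{ab}|^2=(k-1)u^2$. This gives the second identity.
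\end{proof}

\section{The Upper Bound}
\label{sec:bound}

We now apply Lemma~\ref{lem:rotations} with $k=n-1$. The computation is a version of Birkhoff's theorem.

\begin{thm}
\label{thm:bound}
Let $(M^n,g)$, $n\geq3$, be a connected Riemannian manifold with an asymptotically flat end of some order $q>0$. If $g$ is not flat, then
\[ \dim\mS(g)\leq n-2 . \]
\end{thm}

\begin{proof}
Suppose that $g$ is not flat and that $\dim\mS(g)\geq n-1\geq2$. By Proposition~\ref{prop:bounded}, $\ell$ is injective. We may thus choose $f_1,\dotsc,f_{n-1}\in\mS(g)$ as in Lemma~\ref{lem:rotations}. By Lemma~\ref{lem:continuation}, the set $\Omega=\{u>0\}$ contains a connected dense subset of $M$, and so is itself connected and dense. On $\Omega$, the distribution $\mK$ has rank $n-2$ and $\mB=\mK^\perp$ has rank two.

First we determine the curvature on $\Omega$. Equation~\eqref{eqn:kernel} is linear in $K$, so it holds for every vector $K\in\mK$. Contracting it with $K^k$ shows that $\Ric(K)$ is proportional to $K$. Hence $\Ric$ acts on $\mK$ as multiplication by a function $\rho$, and it preserves $\mB$. If $X,Y\in\mB$ and $K\in\mK$ is a unit vector, then~\eqref{eqn:kernel} gives
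\[ \Rm(X,K,Y,K)=-\Ric(X,Y). \]
Let $\kappa$ be the sectional curvature of the plane $\mB$. Tracing the curvature over an orthonormal basis adapted to $\mK\oplus\mB$, we find
\[ \Ric(X,Y)=-(n-2)\Ric(X,Y)+\kappa\,g(X,Y) . \]
Thus $\Ric=Pg$ on $\mB$, where $P=\frac{\kappa}{n-1}$ is a smooth function on $\Omega$. The scalar curvature vanishes, so $2P+(n-2)\rho=0$. Therefore
\begin{equation}
\label{eqn:ricci_form}
\Ric=Pg-\frac{nP}{(n-2)u^2}\,u^2\Pi .
\end{equation}

Next we use the Bianchi identity. The function $P^2$ is a constant multiple of $|\Ric|^2$, and so it is annihilated by the Killing fields $K_{ab}$. Hence $K_{ab}P$ vanishes where $P\neq0$. It also vanishes on the interior of $\{P=0\}$, and thus on all of $\Omega$ by continuity. Since also $K_{ab}u=0$, the differential of $P/u^2$ vanishes on $\mK$. Taking the divergence of~\eqref{eqn:ricci_form} and using~\eqref{eqn:projection} now yields
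\[ 0=\divg\Ric=dP+nP\,\frac{du}{u} . \]
As $\Omega$ is connected, there is a constant $c$ such that
\begin{equation}
\label{eqn:birkhoff}
Pu^n=c\quad\text{on }\Omega .
\end{equation}

We claim that $u$ has a zero. After a rotation of the coordinates on the end, we may assume that $\ell(f_a)=e_a$ for $1\leq a\leq n-1$. For $L$ large, consider the map $y\mapsto F(y,L)$ on the ball $\{|y|\leq L\}\subset\bR^{n-1}$. By Lemma~\ref{lem:asymptotics}, $F(y,L)=y+o(L)$ uniformly in $y$, so $F(y,L)\cdot y>0$ when $|y|=L$. By Brouwer's theorem, $F$ vanishes at some point $p$.

Since $\Ric$ is bounded near $p$, so is $P$. Letting points of $\Omega$ tend to $p$ in~\eqref{eqn:birkhoff} gives $c=0$. Thus $\kappa=0$ and $\Ric=0$ on $\Omega$. By~\eqref{eqn:kernel}, every component of $\Rm$ with an entry in $\mK$ vanishes, and the only remaining component is $\kappa$. Hence $\Rm=0$ on $\Omega$, and so on $M$. This is a contradiction.
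\end{proof}

\begin{remark}
For $n=3$, this recovers the uniqueness theorem of Miao and Tam~\cite{MiaoTam}, with no restriction on the order $q>0$.
\end{remark}

\section{Sharpness}
\label{sec:sharp}

Fix integers $n\geq3$ and $1\leq d\leq n-2$, and set
\[ N=n+1,\qquad s=d+1\geq2,\qquad t=n-d\geq2 . \]
Write points of $\bR^N=\bR^s\times\bR^t$ as $x=(x_0,x',x'')$, where $x'=(x_1,\dotsc,x_d)$ and $x''\in\bR^t$, and let $G=O(s)\times O(t)$. Note that $G$ contains the reflection in every coordinate hyperplane.

\subsection{Symmetric Ricci flat ends}
\label{sec:sharp/ends}

Let $\pi_1$ and $\pi_2$ be the Euclidean metrics on the two factors of $\bR^N$. Normalize the Kulkarni--Nomizu product so that $\frac12\delta\wedge\delta$ has sectional curvature one, and set
\[ W=\frac{t(t-1)}2\,\pi_1\wedge\pi_1-(s-1)(t-1)\,\pi_1\wedge\pi_2+\frac{s(s-1)}2\,\pi_2\wedge\pi_2 . \]
This is a $G$-invariant algebraic curvature tensor. The sectional curvatures of the three types of coordinate planes are $t(t-1)$, $-(s-1)(t-1)$, and $s(s-1)$, from which one sees that $W$ is trace-free. It is here that we need $t\geq2$; that is, $d\leq n-2$.

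Choose a smooth radial function $\psi$ on $\bR^N$ which equals $|x|^{2-N}/(N(N-2))$ for $|x|\geq1$, and define
\[ H_{ij}=W_{ikjl}\,\partial_k\partial_l\psi . \]
Then $H$ is symmetric, $G$-invariant, trace-free, and divergence-free. For $|x|\geq1$ it is harmonic and is given by
\begin{equation}
\label{eqn:H}
H_{ij}=|x|^{-N-2}\,W_{ikjl}\,x_kx_l .
\end{equation}
Tensors of this form appear as the leading terms of Ricci flat ends (see~\cite{BiquardHein} for dimension four). We show that $H$ is tangent to a curve of $G$-invariant metrics which are Ricci flat outside the unit ball.

Fix $\theta\in(0,1)$ and $0<\tau<N-2$. Let $C^{k,\theta}_\tau$ be the usual weighted H\"older space of tensor fields on $\bR^N$ whose $j$-th derivatives are $O(|x|^{-\tau-j})$. We use the standard fact that the Euclidean Laplacian
\begin{equation}
\label{eqn:isomorphism}
\Delta_0\colon C^{k+2,\theta}_\tau\to C^{k,\theta}_{\tau+2}
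\end{equation}
is an isomorphism for each $k\geq0$; its inverse is the Newtonian potential (cf.\ \cite[Section~9]{LeeParker}).

Let $\mX$ be the space of $G$-invariant symmetric two-tensors in $C^{3,\theta}_\tau$. Let $\mY$ be the space of $G$-invariant symmetric contravariant two-tensors of class $C^{1,\theta}$ which are supported in the closed unit ball $B$. We will solve the Einstein equation with a source in $\mY$, and so we need a way to correct the divergence of the source without enlarging its support.

\begin{lem}
\label{lem:divergence}
There is a bounded linear map $I$ from the $G$-invariant $C^{1,\theta}$ vector fields supported in $B$ to $\mY$ such that $\partial_j(Iw)^{ij}=w^i$.
\end{lem}

\begin{proof}
Let $I_0w$ be the diagonal tensor whose $i$-th entry is the integral of $w^i$ in the variable $x_i$ from $-\infty$. By $G$-invariance, $w^i$ is odd in $x_i$, so its integral over any line parallel to the $x_i$-axis vanishes. Hence $I_0w$ is supported in $B$. Its $C^{1,\theta}$ norm is bounded by a multiple of that of $w$, and its divergence is $w$. These properties are preserved by averaging over $G$, and we let $Iw$ be the average of $I_0w$.
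\end{proof}

\begin{prop}
\label{prop:ends}
There is a smooth curve $\varepsilon\mapsto h_\varepsilon\in\mX$, defined for small $|\varepsilon|$, such that $h_\varepsilon=\varepsilon H+O(\varepsilon^2)$ and the metric $\og_\varepsilon=\delta+h_\varepsilon$ is smooth and Ricci flat on $\{|x|>1\}$.
\end{prop}

\begin{proof}
We use the harmonic gauge and recover the gauge condition from the Bianchi identity, as in~\cite{DeTurck}. Given small $h\in\mX$ and $S\in\mY$, let $\og=\delta+h$, let $\Gamma^k_{ij}$ be its Christoffel symbols, and set
\[ V^k=\og^{ij}\Gamma^k_{ij},\qquad T^{ij}=(\det\og)^{-1/2}S^{ij},\qquad (\Gamma S)^i=\Gamma^i_{jk}S^{jk} . \]
Let $S_0=-\frac12\Delta_0H$. This tensor lies in $\mY$, is trace-free, and satisfies $\partial_jS_0^{ij}=0$. Consider the system
\begin{align}
\label{eqn:reduced}
\Ric(\og)-\frac12L_V\og-T+\frac{\tr T}{N-2}\,\og&=0,\\
\label{eqn:source}
S+I(\Gamma S)&=\varepsilon S_0,
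\end{align}
where the indices of $T$ are lowered and traced with $\og$. Recall that
\[ \Ric(\og)-\frac12L_V\og=-\frac12\og^{kl}\partial_k\partial_lh+Q(\og,\partial h), \]
where $Q$ is quadratic in $\partial h$. The left-hand sides of~\eqref{eqn:reduced} and~\eqref{eqn:source} therefore define a smooth map from a neighborhood of zero in $\mX\times\mY$ to the product of the $G$-invariant symmetric tensors in $C^{1,\theta}_{\tau+2}$ with $\mY$. Its derivative at zero is
\[ (h,S)\mapsto\left(-\frac12\Delta_0h-S+\frac{\tr_\delta S}{N-2}\,\delta,\ S\right), \]
which is an isomorphism by~\eqref{eqn:isomorphism}. The inverse function theorem gives a smooth curve of solutions $(h_\varepsilon,S_\varepsilon)$ through the origin, whose derivative at $\varepsilon=0$ is $(H,S_0)$.

It remains to show that $V=0$. Taking the Euclidean divergence of~\eqref{eqn:source} gives
\[ \partial_jS^{ij}+\Gamma^i_{jk}S^{jk}=0 , \]
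which says that $\divg_{\og}T=0$. Now apply $\divg_{\og}-\frac12d\tr_{\og}$ to~\eqref{eqn:reduced}. The Ricci tensor is annihilated by the Bianchi identity, and the terms involving $T$ contribute $-\divg_{\og}T=0$. We are left with
\[ \Delta_{\og}V+\Ric(\og)(V)=0 . \]
Here $V\in C^{2,\theta}_{\tau+1}\subset C^{2,\theta}_\tau$. As $\varepsilon\to0$, the operator $\Delta_{\og}+\Ric(\og)$ converges to $\Delta_0$ in the norm of operators from $C^{2,\theta}_\tau$ to $C^{0,\theta}_{\tau+2}$. By~\eqref{eqn:isomorphism}, it is injective for small $|\varepsilon|$, and so $V=0$. Thus $\og_\varepsilon$ is Ricci flat outside $B$. It is smooth there by elliptic regularity for~\eqref{eqn:reduced}.
\end{proof}

\subsection{Hyperplane sections}
\label{sec:sharp/sections}

Let
\[ M=\{x\in\bR^N\colon x_0=0,\ |x|>2\} , \]
and let $g_\varepsilon$ be the metric induced on $M$ by $\og_\varepsilon$. Then $(M^n,g_\varepsilon)$ is asymptotically flat of order $\tau$, and it is the interior of a complete manifold with compact boundary.

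\begin{lem}
\label{lem:potentials}
The metric $g_\varepsilon$ is scalar flat, and the functions
\[ f_a=x_a\sqrt{(\og_\varepsilon)_{00}},\qquad 1\leq a\leq d, \]
are linearly independent elements of $\mS(g_\varepsilon)$.
\end{lem}

\begin{proof}
The reflection in $x_0$ is an isometry of $\og_\varepsilon$ which fixes $M$. Hence $M$ is totally geodesic and $\partial_0$ is normal to it. Let $\nu=\partial_0/|\partial_0|$, which is parallel along $M$, and let $\overline{\Rm}$ be the curvature of $\og_\varepsilon$. As $\og_\varepsilon$ is Ricci flat, the Gauss equation gives
\[ \Ric(g_\varepsilon)(X,Y)=-\overline{\Rm}(X,\nu,Y,\nu) \]
for $X,Y$ tangent to $M$. Tracing shows that $g_\varepsilon$ is scalar flat.

The rotation $\xi=x_a\partial_0-x_0\partial_a$ is a Killing field of $\og_\varepsilon$, and it equals $f_a\nu$ along $M$. The normal component of the Killing identity $\overline{\nabla}_i\overline{\nabla}_j\xi_k=-\overline{R}_{jkil}\xi^l$ is therefore
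\[ \nabla^2f_a=-f_a\,\overline{\Rm}(\cdot,\nu,\cdot,\nu)=f_a\Ric(g_\varepsilon) . \]
Its trace is $\Delta f_a=0$, and so $f_a$ solves~\eqref{eqn:static}. Linear independence is clear.
\end{proof}

To see that $g_\varepsilon$ is not flat and has no further potentials, we compute its Ricci tensor to first order. Since $\varepsilon\mapsto h_\varepsilon$ is a smooth curve in $C^{3,\theta}_\tau$, the tensors $\varepsilon^{-1}\Ric(g_\varepsilon)$ converge in $C^1_{\mathrm{loc}}$ as $\varepsilon\to0$. Their limit $A$ is the linearized Ricci tensor of the restriction of $H$ to $M$. By~\eqref{eqn:H}, its components are homogeneous of degree $-n-3$.

\begin{lem}
\label{lem:first_order}
On $M$ it holds that
\begin{equation}
\label{eqn:radial_ricci}
A_{ij}x_ix_j=\frac{n(n+1)(t-1)}2\,|x|^{-n-3}\left(t|x'|^2-d|x''|^2\right).
\end{equation}
\end{lem}

\begin{proof}
Differentiating $f_1\Ric(g_\varepsilon)=\nabla^2f_1$ at $\varepsilon=0$ gives
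\[ x_1A_{ij}=\frac12\partial_i\partial_j(x_1H_{00})-\frac12\left(\partial_iH_{j1}+\partial_jH_{i1}-\partial_1H_{ij}\right), \]
where $1\leq i,j\leq n$. By~\eqref{eqn:H}, $H$ is homogeneous and $H_{ij}x_j=0$, so the last term vanishes upon contraction with $x_ix_j$. The function $x_1H_{00}$ is homogeneous of degree $-n$, and hence
\[ A_{ij}x_ix_j=\frac{n(n+1)}2H_{00} . \]
Finally, on $M$ we have $W_{0k0l}x_kx_l=t(t-1)|x'|^2-d(t-1)|x''|^2$.
\end{proof}

\begin{thm}
\label{thm:sharp}
Let $n\geq3$, $1\leq d\leq n-2$, and $0<\tau<n-1$. For all sufficiently small $\varepsilon\neq0$, the manifold $(M^n,g_\varepsilon)$ is asymptotically flat of order $\tau$, is not flat, and satisfies
\[ \dim\mS(g_\varepsilon)=d . \]
In particular, the bound in Theorem~\ref{thm:bound} is attained in every dimension, and static potentials of nonflat asymptotically flat metrics need not be unique up to scale when $n\geq4$.
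\end{thm}

\begin{proof}
By Lemma~\ref{lem:first_order}, $A\neq0$, so $g_\varepsilon$ is not flat for small $\varepsilon\neq0$. By Lemma~\ref{lem:potentials}, $\dim\mS(g_\varepsilon)\geq d$.

Suppose that $\dim\mS(g_\varepsilon)>d$ along a sequence of nonzero $\varepsilon\to0$. Fix $p\in M$. For each such $\varepsilon$, choose $\varphi_\varepsilon\in\mS(g_\varepsilon)$ whose one-jet at $p$, regarded as a vector in $\bR^{n+1}$, has unit length and is orthogonal to the one-jets of $f_1,\dotsc,f_d$. In coordinates, \eqref{eqn:vacuum} reads
\[ \partial_i\partial_j\varphi_\varepsilon=\Gamma^k_{ij}\partial_k\varphi_\varepsilon+\Ric_{ij}\varphi_\varepsilon , \]
and its coefficients tend to zero uniformly. Integrating along paths from $p$, we see that a subsequence of $\varphi_\varepsilon$ converges in $C^2_{\mathrm{loc}}$ to an affine function. Since $f_a\to x_a$, this function is not in the span of $x_1,\dotsc,x_d$. After subtracting a fixed linear combination of the $f_a$, we may assume that the limit is
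\[ c+v\cdot x'',\qquad (c,v)\in(\bR\times\bR^t)\setminus\{0\} . \]

By Lemma~\ref{lem:killing}, the fields $K_\varepsilon=f_1\nabla\varphi_\varepsilon-\varphi_\varepsilon\nabla f_1$ are Killing fields of $g_\varepsilon$. They converge in $C^1_{\mathrm{loc}}$ to $U-c\,\partial_1$, where
\[ U=x_1v-(v\cdot x'')\,\partial_1 \]
is a Euclidean rotation field. Dividing $L_{K_\varepsilon}\Ric(g_\varepsilon)=0$ by $\varepsilon$ and passing to the limit gives
\[ L_UA=c\,\partial_1A . \]
The two sides are homogeneous of different degrees, so each vanishes. The tensor $A$ is nonzero and decays at infinity, so $\partial_1A\neq0$ and hence $c=0$. The field $U$ commutes with the Euler field and annihilates $|x|$. Therefore $L_UA=0$ and~\eqref{eqn:radial_ricci} imply that
\[ 0=U\left(t|x'|^2-d|x''|^2\right)=-2n\,x_1\,(v\cdot x'') . \]
Thus $v=0$, a contradiction.
\end{proof}

\begin{remark}
Every nonzero potential of $g_\varepsilon$ grows linearly, and its zero set is a hyperplane section of $M$. By Proposition~\ref{prop:bounded}, linear growth cannot be avoided when $d\geq2$. Thus the failure of uniqueness does not affect static metrics whose potential tends to one at infinity. For these, the metric determines the potential in every dimension.
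\end{remark}

\end{document}
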